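\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{\Large Convergence of the Mayer expansion for stable potentials\\ by deletion and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Procacci--Yuhjtman bound on the Mayer coefficients, and on the convergence radius of the Mayer series, for a classical gas with a stable and tempered pair potential. The underlying tree-graph inequality is obtained by a single induction on edges. The proof uses no partition scheme, no minimum spanning tree and no tree-graph identity.
\end{abstract}

\section{Introduction}

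The Mayer series \cite{MM} expresses the pressure of a classical gas in powers of the fugacity. Its $n^{\rm th}$ coefficient is a sum over all connected graphs on $n$ vertices. There are too many such graphs for a term-by-term estimate, so a proof of convergence has to exploit cancellations among them.

Convergence for all stable and tempered pair potentials was established in 1963 by Penrose \cite{Pe63} and Ruelle \cite{Ru63}. Their bound was improved in full generality half a century later by Procacci and Yuhjtman \cite{PY}, who started from an identity of Penrose \cite{Pe67}. That identity requires a \emph{partition scheme}, that is, a decomposition of the set of connected graphs into intervals indexed by trees. Procacci and Yuhjtman built a scheme from the spanning trees of minimal energy, and showed that stability controls the contribution of each interval.

Following comments by Brydges and Helmuth, Ueltschi \cite{Ue} shortened the construction of the scheme by means of Kruskal's algorithm; the details are written out in \cite[Appendix A]{Pr17}. This is the simplest proof known to us. It still has three combinatorial steps: one verifies that the algorithm defines a partition scheme, sums over each interval, and compares the energy of the resulting edges with that of a forest of attractive subtrees.

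In this note the three steps are replaced by one induction. The sum over connected graphs and the sum over trees both satisfy the classical deletion--contraction recursion (see, e.g., \cite[Section 2.2]{SS05}). For repulsive interactions, inductive arguments of this kind are well known; see also \cite[Section 4]{SS09} for an induction on vertices. The obstacle in the general case is that deleting a repulsive edge can destroy stability. We formulate stability in terms of partitions of the vertex set. In this form it passes through the recursion, provided a repulsive edge is chosen only when no attractive one is available. The idea of giving priority to attractive edges is taken from \cite{PY}.

Section \ref{sec2} fixes the notation and states the bound (Theorem \ref{thm}) together with the tree-graph inequality behind it (Proposition \ref{pro}). Section \ref{sec3} contains the induction, and Section \ref{sec4} the standard integration over trees. In Section \ref{sec5} we compare the argument with the earlier ones and show that it also covers the variants of the inequality given in \cite{Ue,Pr17}.

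\section{Model and Results}\label{sec2}

\subsection{Model}

A pair potential is an even measurable function $V:\R^d\to\R\cup\{+\infty\}$, and we set $e^{-\infty}=0$. The energy of $n$ particles located at $x_1,\dots,x_n$ is
$$
U(x_1,\dots,x_n)=\sum_{1\le i<j\le n}V(x_i-x_j).
$$
Fix an inverse temperature $\beta>0$ and a region $\Lambda\subset\R^d$ of finite positive volume $|\Lambda|$. Let $\mathcal G_n$ and $\mathcal T_n$ be the sets of connected graphs and of trees on $[n]=\{1,\dots,n\}$, and write $E_g$ for the edge set of a graph $g$. The \emph{Mayer series} in the fugacity $\lambda$ is
\begin{equation}\label{mayer}
\lambda+\sum_{n\ge2}C_n(\beta,\Lambda)\lambda^n,
\end{equation}
where
\begin{equation}\label{Cn}
C_n(\beta,\Lambda)=\frac1{|\Lambda|\,n!}\int_{\Lambda^n}\ \sum_{g\in\mathcal G_n}\ \prod_{\{i,j\}\in E_g}\big(e^{-\beta V(x_i-x_j)}-1\big)\,dx_1\cdots dx_n .
\end{equation}
It is the expansion of $|\Lambda|^{-1}\log\Xi_\Lambda$, with $\Xi_\Lambda$ the grand canonical partition function.

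\begin{definition}
The potential $V$ is \emph{stable} if its stability constant
$$
B=\sup_{n\ge2}\ \sup_{x_1,\dots,x_n\in\R^d}\Big\{-\frac1n\,U(x_1,\dots,x_n)\Big\}
$$
is less than $+\infty$. It is \emph{tempered} if $\int_{\|x\|\ge r_0}|V(x)|\,dx<\infty$ for some $r_0\ge0$.
\end{definition}

If $V$ is tempered, then $|V|$ takes arbitrarily small values. Since $B\ge -V(x)/2$ for every $x$, it follows that $B\ge0$. Temperedness also makes
$$
\hat C(\beta)=\int_{\R^d}\big(1-e^{-\beta|V(x)|}\big)\,dx
$$
finite, because the integrand is at most $\min\{1,\beta|V(x)|\}$.

\subsection{Results}

The theorem we prove is the main result of \cite{PY}, with the same hypotheses and constants.

\begin{theorem}[Procacci--Yuhjtman]\label{thm}
If $V$ is stable and tempered, then for every $n\ge2$
\begin{equation}\label{bound}
|C_n(\beta,\Lambda)|\le e^{\beta Bn}\,\frac{n^{n-2}}{n!}\,\hat C(\beta)^{n-1}.
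\end{equation}
Consequently the series \eqref{mayer} converges absolutely, uniformly in $\Lambda$, for all complex $\lambda$ with
$$
|\lambda|<R^*:=\frac1{e^{\beta B+1}\,\hat C(\beta)},
$$
and its convergence radius is at least $R^*$.
\end{theorem}

\noindent{\bf Remark.} We read $R^*=\infty$ when $\hat C(\beta)=0$. The radius of \cite{Pe63,Ru63} has $2B$ in place of $B$, and the larger integral $\int|e^{-\beta V(x)}-1|\,dx$ in place of $\hat C(\beta)$.

\medskip
As in \cite{PY}, the theorem is deduced from a pointwise estimate on the integrand of \eqref{Cn}.

\begin{proposition}\label{pro}
If $V$ is stable and $B\ge0$, then for all $n\ge2$ and $x_1,\dots,x_n\in\R^d$
$$
\bigg|\sum_{g\in\mathcal G_n}\prod_{\{i,j\}\in E_g}\big(e^{-\beta V(x_i-x_j)}-1\big)\bigg|
\le e^{\beta Bn}\sum_{\tau\in\mathcal T_n}\prod_{\{i,j\}\in E_\tau}\big(1-e^{-\beta|V(x_i-x_j)|}\big).
$$
\end{proposition}

\section{Proof of Proposition \ref{pro}}\label{sec3}

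In this section a graph $G$ is finite, has at least one vertex, and may have loops and parallel edges. An edge that is not a loop is called a \emph{link}. Each edge $a$ carries an energy $u_a\in\R\cup\{+\infty\}$.

\subsection{Deletion and contraction}

Define
$$
\Phi(G)=\sum_{F\ {\rm connected}}\ \prod_{a\in F}\big(e^{-u_a}-1\big),
\qquad
T(G)=\sum_{F\ {\rm tree}}\ \prod_{a\in F}\big(1-e^{-|u_a|}\big).
$$
The first sum is over the edge sets $F\subset E_G$ that connect all the vertices of $G$, and the second is over the spanning trees of $G$.

For a link $a$, let $G\setminus a$ be obtained by removing $a$, and $G/a$ by removing $a$ and merging its two endpoints. All other edges are kept with their energies, including those that become loops. A set $F$ containing $a$ connects $G$ exactly when $F\setminus\{a\}$ connects $G/a$, and it is a spanning tree of $G$ exactly when $F\setminus\{a\}$ is one of $G/a$. Separating the terms with $a\notin F$ from those with $a\in F$ therefore gives
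\begin{align}
\Phi(G)&=\Phi(G\setminus a)+\big(e^{-u_a}-1\big)\,\Phi(G/a),\label{dcP}\\
T(G)&=T(G\setminus a)+\big(1-e^{-|u_a|}\big)\,T(G/a).\label{dcT}
\end{align}

\subsection{The induction}

For a partition $\pi$ of the vertices of $G$, let $U_G(\pi)$ be the total energy of the edges whose endpoints lie in the same block of $\pi$. In particular, loops are always counted.

\begin{definition}\label{Kst}
Let $K\in\R$. The graph $G$ is \emph{$K$-stable} if $U_G(\pi)\ge-K$ for every partition $\pi$.
\end{definition}

\begin{lemma}\label{key}
If $G$ is $K$-stable, then $|\Phi(G)|\le e^K\,T(G)$.
\end{lemma}

\noindent{\bf Proof.} We use induction on the number of links, for all $K$ at once. Let $L$ be the total energy of the loops of $G$. The partition into singletons shows that $L\ge-K$.

Suppose $G$ has no links. If it has several vertices, then $\Phi(G)=T(G)=0$. If it has one vertex, then $T(G)=1$ and $\Phi(G)=\prod_a\big(1+(e^{-u_a}-1)\big)=e^{-L}\le e^K$.

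Otherwise choose a link $a$, of negative energy if there is one, and put $m=\min\{u_a,0\}$. We claim that
$$
G\setminus a\ \text{ is $K$-stable}\qquad\text{and}\qquad G/a\ \text{ is $(K+m)$-stable.}
$$
\begin{itemize}
\item Let $u_a<0$. Removing $a$ does not lower the energy of any partition, so $G\setminus a$ is $K$-stable. A partition $\pi$ of $G/a$ is a partition of $G$ that keeps the endpoints of $a$ together, so $U_{G/a}(\pi)=U_G(\pi)-u_a\ge-(K+m)$.
\item Let $u_a\ge0$. Then $m=0$, and no link of $G$ has negative energy. The energy of any partition of $G\setminus a$ or of $G/a$ equals $L$ plus the energies of some links of $G$. Hence it is at least $L\ge-K$.
\end{itemize}
This proves the claim. Both graphs have fewer links than $G$, and $|e^{-u_a}-1|\,e^{m}=1-e^{-|u_a|}$. So \eqref{dcP}, the induction hypothesis and \eqref{dcT} give
$$
|\Phi(G)|\le e^K\,T(G\setminus a)+|e^{-u_a}-1|\,e^{K+m}\,T(G/a)=e^K\,T(G).
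$$
\qed

\subsection{Conclusion of the proof of Proposition \ref{pro}}

Let $G$ be the complete graph on $[n]$, with $u_{\{i,j\}}=\beta V(x_i-x_j)$. The edges inside a nonempty set $S\subset[n]$ have total energy at least $-\beta B|S|$. This holds by the definition of $B$ if $|S|\ge2$, and because $B\ge0$ if $|S|=1$. Summing over the blocks of a partition shows that $G$ is $\beta Bn$-stable. Lemma \ref{key} with $K=\beta Bn$ is then the required inequality. \qed

\section{Proof of Theorem \ref{thm}}\label{sec4}

This step is the usual one. For every $\tau\in\mathcal T_n$ we have
$$
\int_{\Lambda^n}\ \prod_{\{i,j\}\in E_\tau}\big(1-e^{-\beta|V(x_i-x_j)|}\big)\,dx_1\cdots dx_n\le|\Lambda|\,\hat C(\beta)^{n-1}.
$$
Indeed, the position of a leaf occurs in only one factor. Integrating it out gives at most $\hat C(\beta)$ and leaves a tree with one vertex fewer. After $n-1$ such steps a single vertex remains, and it contributes $|\Lambda|$.

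Insert Proposition \ref{pro} into \eqref{Cn}, and apply this estimate to each tree. Since $|\mathcal T_n|=n^{n-2}$ by Cayley's formula \cite{Ca}, we obtain \eqref{bound}. Finally, $n^n/n!\le e^n$ gives
$$
|C_n(\beta,\Lambda)\lambda^n|\le e^{\beta B+1}|\lambda|\,\Big(e^{\beta B+1}\hat C(\beta)|\lambda|\Big)^{n-1}.
$$
The right side does not depend on $\Lambda$, and it is summable over $n$ when $|\lambda|<R^*$. \qed

\section{Comparison with earlier proofs and concluding remarks}\label{sec5}

The proofs in \cite{PY,Ue,Pr17} first write $\Phi$ exactly as a sum over trees and then estimate each term. For the first task they order the edges and identify the connected graphs having a given minimum spanning tree, which takes two exchange arguments (\cite[Lemma 1]{PY}, \cite[Lemma 1]{Pr17}). For the second they split the tree into attractive subtrees, and examine the paths that join vertices in the same subtree or in different ones (\cite[Lemma 2]{PY}). Neither task arises in Lemma \ref{key}, where each step concerns a single edge and the structure of individual trees is never examined.

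Two ingredients are retained from that work. One is the priority given to attractive edges. The other is the identity $|e^{-u}-1|\,e^{\min\{u,0\}}=1-e^{-|u|}$, whose use in this context goes back to \cite{Pr09}; see also \cite{JPS}. If one always chose the link of least energy and unrolled \eqref{dcP} completely, one would be running Kruskal's algorithm and would recover the expansion of \cite{PY}. What is added here is the induction hypothesis of Definition \ref{Kst}, which makes it unnecessary to describe that expansion.

The same lemma also yields the later variants of the inequality.
\begin{enumerate}
\item Suppose that $\sum_{\{i,j\}\subset S}u_{\{i,j\}}\ge-\sum_{i\in S}b_i$ for all $S\subset[n]$. Then the complete graph is $K$-stable with $K=\sum_i b_i$, and we obtain \cite[Theorem 1]{Ue}.

\item For complex energies, define $U_G$ and choose the link $a$ using the real parts of the energies. Put $m=\min\{{\rm Re}\,u_a,0\}$, and give each edge $a$ the weight $|e^{-u_a}-1|\,e^{\min\{{\rm Re}\,u_a,0\}}$ in $T(G)$. The proof of Lemma \ref{key} is then unchanged, and it gives the complex version of the bound in \cite{Ue}.

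\item Suppose that $\bar B\ge0$ satisfies $U(x_1,\dots,x_k)\ge-\bar B(k-1)$ for all configurations. Since $\sum_{S\in\pi}(|S|-1)\le n-1$, we may take $K=\beta\bar B(n-1)$. Thus \eqref{bound} holds with $e^{\beta\bar B(n-1)}$ in place of $e^{\beta Bn}$. This is the estimate from which \cite{Pr17} derives its bound for the virial series, correcting a remark in \cite{PY}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ca} A. Cayley (1889): {\it A theorem on trees}. Quart. J. Pure Appl. Math. {\bf 23}, 376--378.

\bibitem{JPS} B. Jackson, A. Procacci and A. D. Sokal (2013): {\it Complex zero-free regions at large $|q|$ for multivariate Tutte polynomials (alias Potts-model partition functions) with general complex edge weights}. J. Combin. Theory Ser. B {\bf 103}, 21--45. arXiv:0810.4703.

\bibitem{MM} J. E. Mayer and M. G. Mayer (1940): {\it Statistical Mechanics}. Wiley, New York.

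\bibitem{Pe63} O. Penrose (1963): {\it Convergence of fugacity expansions for fluids and lattice gases}. J. Math. Phys. {\bf 4}, 1312--1320.

\bibitem{Pe67} O. Penrose (1967): {\it Convergence of fugacity expansions for classical systems}. In {\it Statistical Mechanics: Foundations and Applications}, T. A. Bak (ed.), Benjamin, New York.

\bibitem{Pr09} A. Procacci (2009): {\it Erratum and Addendum: ``Abstract polymer models with general pair interactions''}. J. Stat. Phys. {\bf 135}, 779--786.

\bibitem{Pr17} A. Procacci (2017): {\it A correction to a remark in a paper by Procacci and Yuhjtman: new lower bounds for the convergence radius of the virial series}. arXiv:1705.04385.

\bibitem{PY} A. Procacci and S. A. Yuhjtman (2017): {\it Convergence of Mayer and virial expansions and the Penrose tree-graph identity}. Lett. Math. Phys. {\bf 107}, 31--46. arXiv:1508.07379.

\bibitem{Ru63} D. Ruelle (1963): {\it Correlation functions of classical gases}. Ann. Phys. {\bf 25}, 109--120.

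\bibitem{SS05} A. D. Scott and A. D. Sokal (2005): {\it The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}. J. Stat. Phys. {\bf 118}, 1151--1261. arXiv:cond-mat/0309352.

\bibitem{SS09} A. D. Scott and A. D. Sokal (2009): {\it Some variants of the exponential formula, with application to the multivariate Tutte polynomial (alias Potts model)}. S\'em. Lothar. Combin. {\bf 61A}. arXiv:0803.1477.

\bibitem{Ue} D. Ueltschi (2017): {\it An improved tree-graph bound}. Oberwolfach Reports. arXiv:1705.05353.

\end{thebibliography}
\end{document}
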